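\documentclass[11pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}
\newtheorem*{thmD}{Theorem D}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Darboux and Miura transformations for Novikov algebras]{Explicit Darboux and Miura transformations for Novikov algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
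An explicit formula is given for the transformation that reduces to constant form the Hamiltonian operator of any Novikov algebra with a non-degenerate cocycle. For a homogeneous metric the discriminant is shown to be a union of independent hyperplanes, and the monodromy group is computed. The algebras for which the transformation is polynomial are characterized, which proves a conjecture of Strachan. Finally, the formula is extended to a Miura transformation of finite order for the third-order operators of Gelfand and Dorfman, solving a problem posed by the same author.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A flat metric $g$ is brought to constant form by the solutions of its Gauss-Manin equations
\[
{}^g\nabla dv=0\,.
\]
Flatness guarantees local solutions, but gives no formula for them and says little about their branching. This paper treats both questions for the metrics attached to Novikov algebras. These are the algebras $(\A,\circ)$, here always complex and of finite dimension $n$, in which
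\begin{align}
a\circ(b\circ c)-(a\circ b)\circ c&=b\circ(a\circ c)-(b\circ a)\circ c\,,\label{N1}\\
(a\circ b)\circ c&=(a\circ c)\circ b\,.\label{N2}
\end{align}

For commutative $\A$, Balinskii and Novikov \cite{BN} expressed the original coordinates as quadratic functions of the flat ones. The non-commutative case was taken up by Strachan \cite{St}, who integrated the Gauss-Manin system of a homogeneous metric in auxiliary variables. When $\A$ has a right identity his result is a parametric form of the transformation, from which these variables must still be eliminated. Under further triangularity, diagonality and integrality assumptions he showed that the monodromy is cyclic and that the transformation is a Laurent polynomial. He conjectured that it is a polynomial when the relevant eigenvalues are positive integers \cite[Section 6]{St}, and asked for its extension to third-order operators \cite[Section 9]{St}. Here the assumptions are removed and both questions are answered.

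\subsection{Hamiltonian structures}

Let $e^i\circ e^j=\Gamma^{ij}_ke^k$ in a basis of $\A$, and put $a\star b=a\circ b+b\circ a$. The fields $u^i=u(e^i)$ are the components of a function $u(X)$ with values in $\A^*$. With $\partial=d/dX$, the operators to be studied are
\begin{equation}\label{H}
\mathcal{H}^{ij}=h^{ij}\partial^3+g^{ij}(u)\,\partial+\Gamma^{ij}_ku^k_X\,,\qquad g^{ij}(u)=\eta^{ij}+u(e^i\star e^j)\,.
\end{equation}
Here $\eta^{ij}=\ip{e^i}{e^j}$ is a \emph{cocycle}, that is, a symmetric form with
\[
\ip{a\circ b}{c}=\ip{a}{c\circ b}\,,
\]
and $h^{ij}=h(e^i,e^j)$ is a symmetric form for which $h(a\circ b,c)$ is totally symmetric. These are the conditions for (\ref{H}) to be Hamiltonian \cite{GD,BN,SS}. Such operators underlie multi-component KdV, Harry Dym and Camassa-Holm hierarchies \cite{SS,BMS}.

Our only standing assumption is that $\det g^{ij}$ is not identically zero. The metric is then flat \cite{DN}, and after a translation of $u$ we may, and do, assume that $\eta$ is non-degenerate. The cocycle is called \emph{exact} if $\ip ab=\omega(a\star b)$ for some $\omega\in\A^*$. In this case the metric is homogeneous linear in $u+\omega$. This is the setting of the theorems in \cite{St}.

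The Darboux coordinates will be the components $v^i=\ip{v}{e^i}$ of an $\A$-valued field $v$, with Hamiltonian operator $\eta^{ij}\partial$. For $h\neq0$, the vanishing of Poisson cohomology \cite{G,DMS,DZ} provides such coordinates only as a formal series, in general infinite, in the derivatives of the fields. The finite formula of \cite{BN} concerns commutative algebras.

\subsection{Outline}

Section \ref{prelim} collects the algebra that is needed. The main tool is the family of symmetric braces \cite{OG}. These are the operators on $\A$ defined by $B_0=1$ and
\begin{equation}\label{brace}
B_{k+1}(x,v_1,\dots,v_k)a=x\circ B_k(v_1,\dots,v_k)a-\sum_{i=1}^kB_k(v_1,\dots,x\circ v_i,\dots,v_k)a\,.
\end{equation}
We write $B_k(v)=B_k(v,\dots,v)$, $L_ab=a\circ b=R_ba$, and
\[
E(w)=\sum_{k\geq0}\frac{L_w^kw}{(k+1)!}\,.
\]
The first-order problem is solved in Section \ref{GM}.

\begin{thmA}
For any Novikov algebra with a non-degenerate cocycle, the series
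\begin{equation}\label{U}
U_a(v)=\sum_{k\geq0}\frac{\ip{v}{B_k(v)a}}{(k+1)!}\,,\qquad a\in\A\,,
\end{equation}
converges near $v=0$. The change of variables $u(a)=U_a(v)$ takes $\eta^{ij}\partial$ to the operator (\ref{H}) with $h=0$.
\end{thmA}

For associative $\A$ the braces vanish for $k\geq2$, and the transformation is quadratic, as in \cite{BN}. In general the inverse function $v(u)$ branches around the discriminant $\{\det g^{ij}=0\}$, with a monodromy group $\W(\A)$ of affine transformations. This group is found in Section \ref{mono}. An algebra is called indecomposable if it is not a direct sum of two non-zero ideals.

\begin{thmB}
Let the cocycle be exact, and translate $u$ so that $g^{ij}=u(e^i\star e^j)$. Define $\epsilon\in\A$ by $\ip{\epsilon}{a}=\omega(a)$. If $\A$ is indecomposable, then $\det g^{ij}$ is the $n$-th power of a linear form, and $\W(\A)$ is the cyclic group generated by
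\[
T(v)=\exp\big(2\pi\sqrt{-1}\,L_\epsilon\big)v+E\big(2\pi\sqrt{-1}\,\epsilon\big)\,.
\]
This group is finite if and only if $\epsilon\in\epsilon\circ\A$ and $L_\epsilon$ is diagonalizable with rational eigenvalues. In general $\W(\A)$ is the direct product of the groups of the indecomposable summands of $\A$.
\end{thmB}

Section \ref{poly} determines when the series terminates.

\begin{thmC}
The functions (\ref{U}) are all polynomial if and only if $\A$ is the direct sum of two ideals, possibly zero, of which one is nilpotent and the other has a right identity $e$ such that $L_e$ is diagonalizable with eigenvalues in $\ZZ_{\geq0}$.
\end{thmC}

This contains Strachan's conjecture. Under his hypotheses the transformation is simply $u^i=\ip{y^{\lambda_i+1}}{e^i}/(\lambda_i+1)$, where $y=e+v$, $e\circ e^i=\lambda_ie^i$, and the power refers to an associated commutative product (Corollary \ref{power}).

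The third-order term is restored in Section \ref{miura}. Define $H$ by $h(a,b)=\ip{Ha}{b}$. We shall see that $\B=\A/\ker H$ is a commutative associative algebra, and that one can always write
\begin{equation}\label{SN}
H=N-S^2\,,\qquad SN=0\,,\qquad N^m=0\,,
\end{equation}
with $1\leq m\leq n$ and with $S,N$ polynomials in $H$ without constant term. Such polynomials define maps $\B\to\A$. Let $\bar v$ be the class of $v$ in $\B$, so that $1+\bar v$ lies in the algebra $\CC1\oplus\B$ obtained by adjoining a unit.

\begin{thmD}
There are universal elements $P_k\in\mathbb{Q}[z^{\pm1},z_X,z_{XX},\dots]$ of differential degree $2k$, beginning with
\[
P_1=\tfrac12\,\partial^2\log z\,,\qquad P_2=\tfrac16\,\partial\big(z^{-1}\partial^3(z^{-1})\big)-\tfrac1{48}\,\partial^4(z^{-2})\,,
\]
such that, for every operator (\ref{H}) with $\eta$ non-degenerate, the substitution
\begin{equation}\label{M}
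u(a)=U_a(v)+\ip{a}{Sv_X}+\sum_{k=1}^{m-1}\ip{a}{N^kP_k(1+\bar v)}
\end{equation}
takes $\eta^{ij}\partial$ to $\mathcal{H}^{ij}$. It is holomorphic near $v=0$, polynomial in the derivatives of $v$, and of order at most $\max(1,2m-2)$.
\end{thmD}

\section{Algebraic preliminaries}\label{prelim}

Two known results on Novikov algebras will be used.

\begin{thm}\label{known}\mbox{}
\begin{itemize}
\item[(a)] \cite{BCZ} Every Novikov algebra embeds in a commutative associative algebra $\mathcal F$ with a derivation $D$ in such a way that $a\circ b=a\,Db$.
\item[(b)] \cite{BD,Z} The Lie algebra $\mathfrak g(\A)$, with bracket $[a,b]=a\circ b-b\circ a$, is solvable.
\end{itemize}
\end{thm}

\noindent The algebra $\mathcal F$ may be infinite-dimensional, and serves only to verify identities. The axioms (\ref{N1}) and (\ref{N2}) give
\begin{equation}\label{ops}
[L_a,L_b]=L_{[a,b]}\,,\quad [L_a,R_b]=R_{a\circ b}-R_bR_a\,,\quad [R_a,R_b]=0\,,\quad L_{a\circ b}=R_bL_a\,.
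\end{equation}
Thus the unital algebra $\R$ generated by the $R_a$ is commutative, and $[L_a,\R]\subset\R$. By the cocycle condition, all elements of $\R$ are self-adjoint.

\begin{lem}\label{braces}
The braces are symmetric in their arguments. Moreover:
\begin{itemize}
\item[(a)] $x\star B_k(y,v_2,\dots,v_k)a$ is symmetric in $x,y$. In particular
\begin{equation}\label{star}
x\star(y\circ a)=y\star(x\circ a)\,.
\end{equation}
\item[(b)] The operator $x\mapsto B_k(x,v_2,\dots,v_k)a$ lies in $\R$, and $\ip{v_0}{B_k(v_1,\dots,v_k)a}$ is symmetric in $v_0,\dots,v_k$.
\item[(c)] If $e$ is a right identity, then $B_{k+1}(e,v_1,\dots,v_k)=B_k(v_1,\dots,v_k)(L_e-k)$.
\end{itemize}
\end{lem}

\begin{proof}
Induction on (\ref{brace}) shows that in $\mathcal F$
\begin{equation}\label{taylor}
B_k(v_1,\dots,v_k)a=v_1\cdots v_k\,D^ka\,.
\end{equation}
This gives the symmetry and, since $a\star b=D(ab)$, part (a).

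For $k=1$ the operator in (b) is $R_a$. If it is $Q\in\R$ for given $v_2,\dots,v_k$, then
\[
B_{k+1}(y,x,v_2,\dots,v_k)a=[L_y,Q]x-\sum_{i\geq2}B_k(x,v_2,\dots,y\circ v_i,\dots,v_k)a\,,
\]
which gives the inductive step. As $Q$ is self-adjoint, $v_0$ and $v_1$ may be exchanged.

For (c), note that $B_1(x)e=x$ and $B_2(x,y)e=x\circ y-x\circ y=0$. By (\ref{brace}), $v_1\cdots v_jD^je=0$ for all $j\geq2$. So only two terms survive in the Leibniz expansion
\[
v_1\cdots v_k\,D^k(e\,Da)=e\,v_1\cdots v_k\,D^{k+1}a+k\,v_1\cdots v_k\,D^ka\,.\qedhere
\]
\end{proof}

The next lemma is essentially part of Zelmanov's structure theory \cite{Z}.

\begin{lem}\label{tri}
Let $\A$ be indecomposable. In some basis all $L_a$ and $R_a$ are lower triangular, and all diagonal entries of $R_a$ equal $\chi(a)$, where $\chi(a\circ b)=\chi(a)\chi(b)$. Let $\nu_i(a)$ be the diagonal entries of $L_a$.
\begin{itemize}
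\item[(a)] If $\chi=0$, then $\nu_i(a\circ b)=0$ for all $a,b$.
\item[(b)] If $\chi\neq0$, then $\nu_i=\lambda_i\chi$ for constants $\lambda_i$, at least one of which is $1$.
\end{itemize}
\end{lem}

\begin{proof}
A derivation of a commutative algebra kills idempotents. So an idempotent of $\R$ commutes with every $L_a$, and splits $\A$ into two ideals. Hence $\R$ is local, and each $R_a$ has a single eigenvalue $\chi(a)$.

The Lie algebra $L_\A+\R$ has the abelian ideal $\R$, and the quotient is an image of $\mathfrak g(\A)$. It is therefore solvable, and Lie's theorem gives the basis. The diagonal entries of (\ref{ops}) show that $\chi$ is multiplicative and that
\[
\nu_i(a)\chi(b)=\nu_i(a\circ b)=\nu_i(b\circ a)=\nu_i(b)\chi(a)\,.
\]
Finally, if $\chi\ne0$, then $\chi(L_ab)=\chi(a)\chi(b)$ shows that $\chi(a)$ is an eigenvalue of $L_a$.
\end{proof}

\section{Solution of the Gauss-Manin equations}\label{GM}

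Consider the operator-valued formal series
\[
J(v)=\sum_{k\geq0}\frac{B_k(v)}{k!}\,.
\]
Write $\partial_x$ for the derivative with respect to $v$ in the direction $x\in\A$. By Lemma \ref{braces}(b), $Ja$ is the gradient of $U_a$:
\begin{equation}\label{grad}
\partial_xU_a=\ip{x}{Ja}\,.
\end{equation}
The last identity in the next proposition is known, for formal series, in any pre-Lie algebra \cite{AG,DSV}.

\begin{prop}\label{J}
The series $J$ converges near $0$, and
\[
\partial_{a+a\circ v}J=L_aJ\,,\qquad \partial_{Ja}J=JL_a\,,\qquad J(E(w))=\exp L_w\,.
\]
\end{prop}

\begin{proof}
The first identity is (\ref{brace}) with all $v_i=v$, divided by $k!$ and summed. For the second, the Taylor series $\mathcal T(f)=\sum v^kD^kf/k!$ is multiplicative in $f\in\mathcal F$. By (\ref{taylor}) we have $Ja=\mathcal T(a)$ and $(\partial_xJ)b=x\,\mathcal T(Db)$. Hence
\[
(\partial_{Ja}J)b=\mathcal T(a)\mathcal T(Db)=J(a\circ b)\,.
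\]
Now fix $w$, and let $v(t)\in t\A[[t]]$ solve $\dot v=J(v)w$. Along this curve $\dot J=JL_w$, so $J=\exp(tL_w)$ and $v(t)=E(tw)$. This proves the third identity for formal series. Since $E$ is biholomorphic near $0$, the series $J$ converges.
\end{proof}

Given a substitution $u=u(v,v_X,\dots)$ and a compactly supported $\A$-valued function $a(X)$, define $G_a$ by $\delta\int u(a)\,dX=\int\ip{G_a}{\delta v}\,dX$. The substitution takes $\eta^{ij}\partial$ to (\ref{H}) precisely when, for all such $a$ and $b$,
\begin{equation}\label{poisson}
\int\ip{G_a}{\partial G_b}\,dX=\int\Big(h(a,b_{XXX})+\ip{a}{b_X}+u(a\star b_X)+u_X(a\circ b)\Big)dX\,.
\end{equation}

\begin{proof}[Proof of Theorem A]
By (\ref{grad}) and Proposition \ref{J} the series (\ref{U}) converges. It is invertible near $0$ because $J(0)=1$. The symmetry of the Hessian of $U_b$ gives
\begin{equation}\label{christ}
\ip{Ja}{(\partial_xJ)b}=\ip{x}{(\partial_{Ja}J)b}=\ip{x}{J(a\circ b)}=\partial_xU_{a\circ b}\,.
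\end{equation}
Symmetrizing in $a,b$ and integrating from $v=0$, we obtain
\begin{equation}\label{metric}
\ip{Ja}{Jb}=\ip ab+U_{a\star b}\,.
\end{equation}
Here $G_a=Ja$ and $\partial G_b=Jb_X+(\partial_{v_X}J)b$. Thus (\ref{christ}) and (\ref{metric}) yield (\ref{poisson}) with $h=0$.
\end{proof}

Equation (\ref{metric}) says that the $v^i$ are flat coordinates for $g$, so they solve the Gauss-Manin equations.

\begin{example}\label{exp}
For $n\geq2$ take $\A=\CC[t]/(t^n)$ with $a\circ b=a\,t\,db/dt$ and $e^i=t^{i-1}$. There is no right identity. Let $[t^k]$ denote the coefficient of $t^k$. The cocycle $\ip ab=[t^{n-1}](ab)$ is exact, with $\omega=\frac1{n-1}[t^{n-1}]$. As $B_k(v)e^i=(i-1)^kv^ke^i$, the homogeneous coordinates $u=\omega+U$ are
\[
u^1=[t^{n-1}]\,v\,,\qquad u^i=\frac1{i-1}\,[t^{n-i}]\exp\big((i-1)v\big)\,,\quad i\geq2\,.
\]
For $n=3$ this agrees, up to normalization, with an example in \cite[Section 5]{St}.
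\end{example}

\begin{cor}\label{diag}
In the basis of Lemma \ref{tri}, $J(v)$ is lower triangular. Its diagonal entries are $\exp\nu_i(v)$ if $\chi=0$, and $(1+\chi(v))^{\lambda_i}$ if $\chi\neq0$.
\end{cor}

\begin{proof}
At $v=E(w)$ the entries are $\exp\nu_i(w)$. In the first case $\nu_i(v)=\nu_i(w)$. In the second, $1+\chi(v)=\exp\chi(w)$.
\end{proof}

\section{The discriminant and the monodromy group}\label{mono}

In this section the cocycle is exact, $u=\omega+U(v)$, and $\Delta(u)=\det u(e^i\star e^j)$. Put $\Lambda=L_\epsilon$, and let $\Lambda^*$ be its adjoint. Since $\ip{\Lambda a}{b}=\ip{\epsilon}{b\circ a}=\omega(b\circ a)$,
\begin{equation}\label{adj}
\Lambda+\Lambda^*=1\,.
\end{equation}
When all right multiplications are nilpotent, $\Delta$ is controlled by a commutative product on $\A$. This is modelled on Dubrovin's product for a flat pencil \cite{D}, but has to be constructed without inverting $\Lambda$.

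\begin{lem}\label{frob}
Suppose that $Q=R_\epsilon$ is nilpotent, and define $K_c$ by $\ip{K_ca}{b}=\ip{c}{a\star b}$. Then
\[
a\cdot c=(1+Q)^{-1}(K_c+R_c)a
\]
is a commutative associative product with unit $\epsilon$. It satisfies $a\circ b=a\cdot\Lambda b$, and $\Lambda-Q$ is a derivation of it.
\end{lem}

\begin{proof}
The form
\[
\tau(a,b,c)=\ip{(K_c+R_c)a}{b}=\ip{a\circ b}{c}+\ip{b\circ a}{c}+\ip{a\circ c}{b}
\]
is totally symmetric by the cocycle condition, so the product is commutative. As $K_\epsilon=1$, the element $\epsilon$ is a unit. The operator $K_c$ is self-adjoint, and it commutes with $\R$ by (\ref{star}). The same therefore holds for multiplication by $c$. In particular
\[
a\cdot\Lambda b=a\cdot R_b\epsilon=R_b(a\cdot\epsilon)=a\circ b\,.
\]
Substitute this into the three terms of $\tau(a,b,c)=\ip{(1+Q)(a\cdot b)}{c}$. By (\ref{adj}) the result is
\[
(\Lambda+Q)(a\cdot b)=\Lambda a\cdot b+a\cdot\Lambda b\,.
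\]
Since $Q$ commutes with multiplications, $\Lambda-Q$ is a derivation.

Now let $\alpha=(a\cdot b)\cdot c-a\cdot(b\cdot c)$. Multiplication by $\Lambda x$ is $R_x$, which commutes with all multiplications. So the associator vanishes when any of its arguments lies in $\Lambda\A$. Applying the derivation then gives $(\Lambda-Q)\alpha=-3Q\alpha$. On the other hand,
\[
\ip{\alpha}{\Lambda x}=\ip{b}{a\cdot R_xc}-\ip{b}{c\cdot R_xa}=0
\]
for all $x$, so $\Lambda\alpha=\alpha$ by (\ref{adj}). Hence $(1+2Q)\alpha=0$, and $\alpha=0$.
\end{proof}

\begin{prop}\label{disc}
If $\A$ is indecomposable, then $\Delta$ is the $n$-th power of a linear form. If moreover $\chi\neq0$, then $\mu=\lambda_n+1$ satisfies $\mu\chi(\epsilon)=1$ and $n\mu=2\sum_i\lambda_i$.
\end{prop}

\begin{proof}
Suppose first that $\chi=0$, so that Lemma \ref{frob} applies. If $p$ is an idempotent of $(\A,\cdot)$, then $p\cdot\A$ and $(\epsilon-p)\cdot\A$ are stable under the derivation $\Lambda-Q$ and under $Q$. They are therefore ideals for $\circ$. It follows that $(\A,\cdot)$ is local. The operator $K_c$ is multiplication by $(1+Q)c-\Lambda c$, so it has a single eigenvalue. At $u=\ip{c}{-}$ this gives
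\[
\Delta(u)=\det(\eta^{ij})\det K_c=\det(\eta^{ij})\Big(\frac1n\tr K_c\Big)^n\,.
\]

Suppose now that $\chi\neq0$, and let $\sigma$ be the last vector of the basis in Lemma \ref{tri}. Then $a\star\sigma=\mu\chi(a)\sigma$, so
\[
\ip{a}{\sigma}=\mu\,\chi(a)\,\omega(\sigma)\,.
\]
Non-degeneracy forces $\omega(\sigma)\neq0$, and setting $a=\epsilon$ gives $\mu\chi(\epsilon)=1$. The trace of (\ref{adj}) then gives $2\sum\lambda_i=n\mu$. By Corollary \ref{diag}, $J\sigma=(1+\chi(v))^{\mu-1}\sigma$, and integrating (\ref{grad}) yields $u(\sigma)=\omega(\sigma)(1+\chi(v))^\mu$. Finally, by (\ref{metric}),
\[
\frac{\Delta(u)}{\det(\eta^{ij})}=(\det J)^2=(1+\chi(v))^{n\mu}=\Big(\frac{u(\sigma)}{\omega(\sigma)}\Big)^n\,.
\]
This holds near $u=\omega$, and hence everywhere.
\end{proof}

The matrices $\widehat L_a$ below form a faithful representation of $\mathfrak g(\A)$ on $\A\oplus\CC$:
\begin{equation}\label{hat}
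\widehat L_a=\begin{pmatrix}L_a&a\\0&0\end{pmatrix}\,,\qquad \exp\widehat L_a=\begin{pmatrix}\exp L_a&E(a)\\0&1\end{pmatrix}\,.
\end{equation}

\begin{proof}[Proof of Theorem B]
A direct sum of ideals gives a product metric, so we may assume that $\A$ is indecomposable. By Proposition \ref{disc} the discriminant is a hyperplane through the origin. The fundamental group of its complement is generated by the loop $u=\exp(2\pi\sqrt{-1}\,t)\,\omega$, $0\leq t\leq1$.

By Proposition \ref{J} and (\ref{adj}), the function $\partial_{\epsilon+\Lambda v}U_a=\ip{\epsilon+\Lambda v}{Ja}$ has gradient
\[
\Lambda^*Ja+(\partial_{\epsilon+\Lambda v}J)a=(\Lambda^*+\Lambda)Ja=Ja\,.
\]
Its value at $0$ is $\omega(a)$, so it equals $u(a)$. In terms of the inverse function this reads
\begin{equation}\label{euler}
u^i\frac{\partial v}{\partial u^i}=\epsilon+\Lambda v\,,
\end{equation}
an identity preserved by analytic continuation. Integrating it along the loop gives the monodromy $T=\exp(2\pi\sqrt{-1}\,\widehat L_\epsilon)$.

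This has finite order if and only if $\widehat L_\epsilon$ is diagonalizable with rational eigenvalues. Finally, $\widehat L_\epsilon$ is diagonalizable if and only if $L_\epsilon$ is diagonalizable and has $\epsilon$ in its image.
\end{proof}

In Example \ref{exp}, $\epsilon=e^1/(n-1)$ does not lie in $\epsilon\circ\A$, and the monodromy is infinite.

\section{Polynomial solutions}\label{poly}

We return to an arbitrary non-degenerate cocycle.

\begin{prop}\label{suff}
Let $e$ be a right identity with $L_e+1$ invertible, and put $y=e+v$. If $e\circ a=\lambda a$ with $\lambda\in\ZZ_{\geq0}$, then
\[
U_a=\frac{\ip{y}{B_\lambda(y)a}}{(\lambda+1)!}-\frac{\ip ea}{\lambda+1}\,.
\]
\end{prop}

\begin{proof}
Since $e\star x=(L_e+1)x$, parts (a) and (c) of Lemma \ref{braces} give
\[
(L_e+1)B_{\lambda+1}(v_0,v_1,\dots,v_\lambda)a=v_0\star B_{\lambda+1}(e,v_1,\dots,v_\lambda)a=0\,.
\]
So $B_{\lambda+1}$ kills $a$, and by (\ref{brace}) so do all higher braces. Expanding $B_\lambda(e+v)a$ and using Lemma \ref{braces}(c) repeatedly,
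\[
\frac{B_\lambda(y)a}{\lambda!}=\frac1{\lambda!}\sum_{k=0}^\lambda\binom\lambda k(\lambda-k)!\,B_k(v)a=Ja\,.
\]
The two sides of the asserted formula therefore have the same gradient. Both vanish at $v=0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
By (\ref{grad}), the $U_a$ are all polynomial if and only if $J$ is. The operator $J$ does not involve the cocycle, and it respects direct sums of ideals. It is polynomial for a nilpotent algebra, since $B_k(v)a$ is a combination of products of $k+1$ factors. Together with Proposition \ref{suff}, this proves sufficiency.

Conversely, let $J$ be polynomial. We may assume that $\A$ is indecomposable. If $\chi=0$, Corollary \ref{diag} forces all $\nu_i$ to vanish. All left and right multiplications are then strictly triangular. A product of more than $2^n$ factors involves $n$ nested multiplications, so $\A$ is nilpotent.

If $\chi\neq0$, Corollary \ref{diag} gives $\lambda_i\in\ZZ_{\geq0}$, and we must find a right identity. Let $G$ be the connected matrix group with Lie algebra $\widehat L_\A$. By (\ref{hat}) and Proposition \ref{J}, a neighbourhood of the identity in $G$, and hence all of $G$, lies in the $n$-dimensional algebraic variety of matrices
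\[
\begin{pmatrix}J(v)&v\\0&1\end{pmatrix}\,,\qquad v\in\A\,.
\]
The Zariski closure of $G$ is thus an algebraic group of dimension $n$, with Lie algebra $\widehat L_\A$. Such a Lie algebra contains the semisimple parts of its elements \cite[Theorem 4.4]{Bo}.

Choose $a$ with $\chi(a)=1$, and let $\widehat L_b$ be the semisimple part of $\widehat L_a$. Then $L_b$ has the same diagonal as $L_a$. Since some $\lambda_i$ equals $1$, we have $\chi(b)=1$. As $\widehat L_b$ is diagonalizable, $b=b\circ e$ for some $e\in\A$. By (\ref{star}), for every $x$,
\[
(L_b+R_b)(x\circ e-x)=x\star(b\circ e-b)=0\,.
\]
The eigenvalues $\lambda_i+1$ of $L_b+R_b$ are non-zero, so $e$ is a right identity.

Finally, $E(te)=(\exp t-1)e$, so $J((\xi-1)e)=\xi^{L_e}$ for $\xi$ near $1$. Write this polynomial as $\sum_j\xi^jC_j$. Then $\sum_j C_j=1$, and applying $\xi\,d/d\xi$ gives $L_eC_j=jC_j$. So $L_e$ is diagonalizable with eigenvalues in $\ZZ_{\geq0}$.
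\end{proof}

For a homogeneous metric, a polynomial transformation is automatically a cyclic quotient map, up to birational equivalence.

\begin{cor}
Let $\A$ be indecomposable, the cocycle exact, and $u=\omega+U$ polynomial. Then $\A$ has a right identity $e$, and $u(a)$ is homogeneous of degree $\lambda+1$ in $y=e+v$ whenever $e\circ a=\lambda a$. The group $\W(\A)$ is cyclic of order $\mu=\frac2n\tr L_e$. Its generator $T$ acts linearly on $y$ with eigenvalues $\exp(2\pi\sqrt{-1}\,\lambda_i/\mu)$, and
\[
\CC(u^1,\dots,u^n)=\CC(y)^{\W(\A)}\,.
\]
\end{cor}

\begin{proof}
A non-zero nilpotent algebra has a non-zero annihilator, which lies in the kernel of every exact cocycle. So $e$ exists, by Theorem C. Homogeneity follows from Proposition \ref{suff}, because $\ip ea=(\lambda+1)\omega(a)$.

The right-hand side of (\ref{euler}) is $\Lambda y$, so $T$ acts linearly on $y$. By Proposition \ref{disc} it has the stated eigenvalues, and $\mu=\lambda_n+1$ is a positive integer. The polynomial map $u$ is generically finite and $u\circ T=u$, so $T$ has finite order. This order is $\mu$, because some $\lambda_i$ equals $1$.

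Over a suitable Zariski open set, $u$ is a finite covering with connected total space. Its local inverses are thus analytic continuations of one another. A generic fibre is therefore a single orbit of $\W(\A)$, which gives the equality of fields.
\end{proof}

The conjecture of \cite{St} concerns an exact cocycle and a right identity $e=e^1$, with $e\circ e^i=\lambda_ie^i$ and all $\lambda_i$ positive integers. Here the series can be summed.

\begin{cor}\label{power}
Let $e$ be a right identity with $L_e$ invertible. Then $a\cdot b=a\circ L_e^{-1}b$ is a commutative associative product with unit $e$. If the cocycle is exact and $e\circ a=\lambda a$ with $\lambda\neq-1$, then $u=\omega+U$ is given by
\[
u(a)=\frac{\ip{y^{\lambda+1}}{a}}{\lambda+1}\,,\qquad y=e+v\,,
\]
the power being defined by the binomial series. In particular, Strachan's conjecture holds.
\end{cor}

\begin{proof}
If $a=e\circ a'$ and $b=e\circ b'$, then $a\cdot b=R_{a'}R_{b'}e$. So the product is commutative with unit $e$. Its multiplication operators $R_{b'}$ commute, which gives associativity, and they are self-adjoint. Every $Q\in\R$ satisfies $Qx=x\cdot Qe$. By parts (b) and (c) of Lemma \ref{braces},
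\[
B_k(v)a=v^k\cdot B_k(e)a=\lambda(\lambda-1)\cdots(\lambda-k+1)\,v^k\cdot a\,.
\]
Thus (\ref{U}) sums to $\ip{y^{\lambda+1}-e}{a}/(\lambda+1)$, while $\omega(a)=\ip ea/(\lambda+1)$. For positive integers $\lambda_i$ the $u^i$ are polynomials. They are monodromy invariant because the identity $u(v(u))=u$ survives analytic continuation.
\end{proof}

\begin{example}\label{family}
The algebra of \cite[Section 7]{St} is $e^i\circ e^j=j\,e^{i+j-1}$, with $\ip{e^i}{e^j}=\delta_{i+j,n+1}$. Here $(\A,\cdot)=\CC[t]/(t^n)$ with $e^i=t^{i-1}$, and $\lambda_i=i$. Writing $y=\sum y_ie^i$,
\[
u^i=\frac1{i+1}\,[t^{n-i}]\,\big(y_1+y_2t+\dots+y_nt^{n-1}\big)^{i+1}\,.
\]
These are truncated analogues of the power sums in waterbag reductions of the Benney chain. For $n=4$ they are
\[
y_1y_4+y_2y_3\,,\qquad y_1^2y_3+y_1y_2^2\,,\qquad y_1^3y_2\,,\qquad \tfrac15y_1^5\,,
\]
which agree with the polynomials in \cite{St} after rescaling and reordering the variables.
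\end{example}

\section{The dispersive Miura transformation}\label{miura}

We first justify the notation in Theorem D. The total symmetry of $h(a\circ b,c)$ gives
\[
H(a\circ b)=H(b\circ a)=(Ha)\circ b\,.
\]
So $\ker H$ is an ideal, and $\B=\A/\ker H$ is commutative, hence associative by (\ref{N2}). Let $K$ be any polynomial in $H$ without constant term. It is self-adjoint and commutes with $\R$. Therefore
\[
(\bar a,\bar b)_K=\ip{Ka}{b}
\]
is a symmetric form on $\B$ for which multiplications are self-adjoint.

To obtain (\ref{SN}), put $N=H$ and $S=0$ on the generalized kernel of $H$. On each of the other generalized eigenspaces put $N=0$ and $S=\sqrt{-H}$, using a local branch of the square root. By Hermite interpolation, $S$ and $N$ are polynomials in $H$ without constant term.

The classical Miura map $\frac12z^2+sz_X$ produces the term $-s^2\partial^3$. It needs a square root, which $N$ may not have. We therefore construct a formal scalar Miura map that depends only on $s^2$, by going half-way between the two choices of sign of $s$. The resulting series will terminate when evaluated on $N$.

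Let $\mathcal D=\mathbb{Q}[z^{\pm1},z_X,z_{XX},\dots]$, graded by the number of derivatives. For $p\in\mathcal D[[s]]$ let $p_*$ be its Fr\'echet derivative, let $p_*^\dagger$ be the formal adjoint, and put $\Pi(p)=p_*\,\partial\,p_*^\dagger$.

\begin{prop}\label{even}
There are $P_k\in\mathcal D$ of degree $2k$, with $P_0=\frac12z^2$ and with $P_1,P_2$ as in Theorem D, such that
\begin{equation}\label{scalar}
\sum_{i+j=k}P_{i*}\,\partial\,P_{j*}^\dagger=2P_k\,\partial+P_{k,X}+\delta_{k1}\,\partial^3\,.
\end{equation}
\end{prop}

\begin{proof}
For $p_\pm=\frac12z^2\pm sz_X$ one has Miura's identity
\begin{equation}\label{classical}
\Pi(p_\pm)=(z\pm s\partial)\,\partial\,(z\mp s\partial)=2p_\pm\partial+p_{\pm,X}-s^2\partial^3\,.
\end{equation}
Each substitution $z\mapsto z+O(s)$ defines an automorphism $\alpha$ of $\mathcal D[[s]]$ that fixes $s$ and commutes with $\partial$. Let it act on operators through their coefficients. By the chain rule,
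\begin{equation}\label{chain}
\Pi(\alpha p)=\alpha(p_*)\,\Pi(\alpha z)\,\alpha(p_*)^\dagger\,.
\end{equation}
Call $\alpha$ canonical if $\Pi(\alpha z)=\partial$. In that case $\Pi(\alpha p)=\alpha\Pi(p)$ for all $p$, so products of canonical automorphisms are canonical.

As $z$ is invertible, the equation $\frac12w^2+sw_X=p_-$ has a unique solution $w=z+O(s)$. So there is a unique such automorphism $\beta$ with $\beta p_+=p_-$. By (\ref{classical}), $\Pi(\beta p_+)=\beta\Pi(p_+)$. The operator $\beta(p_{+*})=w+s\partial$ is invertible as a series in $s$, so (\ref{chain}) shows that $\beta$ is canonical.

Write $\beta=\exp(2Z)$, where $Z=O(s)$ is a derivation commuting with $\partial$. By uniqueness, $s\mapsto-s$ turns $\beta$ into $\beta^{-1}$, so $Z$ is odd in $s$. At each order in $s$, the operator $\Pi(\exp(tZ)z)-\partial$ is polynomial in $t$ and vanishes for $t=2,4,6,\dots$. Hence $\exp Z$ is canonical. The series
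\[
P=\exp(Z)\,p_+=\exp(-Z)\,p_-
\]
is thus even in $s$ and satisfies $\Pi(P)=2P\partial+P_X-s^2\partial^3$. Expanding $P=\sum(-s^2)^kP_k$ gives (\ref{scalar}). The whole construction has degree zero if $s$ is given degree $-1$, so $P_k$ has degree $2k$.

To compute the coefficients, add and subtract the equations $\exp(\mp Z)P=p_\pm$. This gives
\[
\tanh(Z)\,P_0=-sz_X\,,\qquad P=\sech(Z)\,P_0\,.
\]
The first equation determines $Z=sZ_1+s^3Z_3+\cdots$ recursively. It gives $Z_1z=-z_X/z$ and $Z_3P_0=\frac13Z_1^3P_0$, and then
\[
Z_1^2P_0=\partial^2\log z\,,\qquad Z_1^3P_0=\partial^3(z^{-1})\,,\qquad Z_1^4P_0=-\tfrac12\partial^4(z^{-2})\,.
\]
The second gives $P_1=\frac12Z_1^2P_0$ and $P_2=\frac5{24}Z_1^4P_0-\frac12(Z_1Z_3+Z_3Z_1)P_0$. These are the stated expressions.
\end{proof}

\begin{proof}[Proof of Theorem D]
Put $z=1+\bar v$, which is invertible for $v$ near $0$. Since $\CC1\oplus\B$ is commutative and associative, (\ref{scalar}) remains valid for operators on $\B$-valued functions. For $k\geq1$ every monomial of $P_k$ contains a derivative of $z$. So $P_k(z)$ lies in $\B$, and (\ref{M}) is well defined. As $N^m=0$, its sum may be taken over all $k\geq1$.

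In the associative algebra $\B$ the braces vanish for $k\geq2$. Hence
\begin{equation}\label{Jbar}
\overline{Ja}=z\bar a=P_{0*}^\dagger\bar a\,.
\end{equation}
Integration by parts with respect to the forms $(\,,)_K$ gives the gradient of (\ref{M}):
\[
G_a=Ja-Sa_X+\sum_{k\geq1}N^kP_{k*}^\dagger\bar a\,.
\]
Note also that a summand $\ip{a}{Kf}$ of $u(a)$, with $f$ a $\B$-valued function, contributes
\begin{equation}\label{contrib}
\int\big(\bar a,(2f\partial+f_X)\bar b\big)_K\,dX
\end{equation}
to the right-hand side of (\ref{poisson}). We now expand the left-hand side, using (\ref{Jbar}).

\begin{itemize}
\item The term $\int\ip{Ja}{\partial(Jb)}\,dX$ gives the contributions of $\eta$ and $U$, by Theorem A.

\item The terms linear in $S$ are
\[
\int\big(\bar a,\partial^2(z\bar b)-z\,\partial^2\bar b\big)_S\,dX=\int\big(\bar a,(2z_X\partial+z_{XX})\bar b\big)_S\,dX\,.
\]
This is (\ref{contrib}) for $K=S$ and $f=\bar v_X$.

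\item The term quadratic in $S$ is $\int\ip{Sa_X}{Sb_{XX}}\,dX=-\int\ip{S^2a}{b_{XXX}}\,dX$.

\item The terms containing both $S$ and $N$ vanish, since $SN=0$.

\item The terms of total degree $k\geq1$ in $N$ are
\[
\int\Big(\bar a,\sum_{i+j=k}P_{i*}\,\partial\,P_{j*}^\dagger\,\bar b\Big)_{N^k}dX\,.
\]
By (\ref{scalar}) this is (\ref{contrib}) for $K=N^k$ and $f=P_k$, together with $\int\ip{Na}{b_{XXX}}\,dX$ when $k=1$.
\end{itemize}
The two terms in $b_{XXX}$ add up to $\int h(a,b_{XXX})\,dX$, because $N-S^2=H$. This proves (\ref{poisson}).
\end{proof}

For commutative $\A$ and $h=-\eta$ one may take $S=-1$ and $N=0$, which recovers the Miura map of \cite{BN}. The terms in $N$ cannot always be replaced by first-order ones.

\begin{example}
In Example \ref{family}, with $n\geq2$, add the Virasoro term $h^{ij}=c\,\delta^{i1}\delta^{j1}$ with $c\neq0$. Then $He^1=c\,e^n$, $H^2=0$, $\B=\CC$ and $z=y_1$. Only the first field changes:
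\[
u^1=\frac12\sum_{i+j=n+1}y_iy_j+\frac c2\,(\log y_1)_{XX}\,.
\]

For $n=2$ the order cannot be lowered. Suppose that a two-component substitution $u=\Phi(v,v_X)$ takes $\eta^{ij}\partial$ to $\mathcal H^{ij}$, and is holomorphic near a point $(v_0,0)$ at whose image $g=(g^{ij})$ is invertible. At the constant field $v_0$ its Fr\'echet derivative $M_0+M_1\partial$ satisfies
\[
(M_0+M_1\partial)\,\eta\,(M_0^T-M_1^T\partial)=g+h\,\partial^2\,.
\]
So $M_0$ is invertible, and $C=M_1M_0^{-1}$ satisfies $Cg=gC^T$ and $CgC^T=-h$. Hence
\[
C^2=-hg^{-1}=-\begin{pmatrix}c&0\\0&0\end{pmatrix}\begin{pmatrix}2u^1&3u^2\\3u^2&0\end{pmatrix}^{-1}=\begin{pmatrix}0&-c/(3u^2)\\0&0\end{pmatrix}\,.
\]
This matrix has no square root, a contradiction.
\end{example}

\section{Conclusion}

Every operator (\ref{H}) with a non-degenerate metric is locally the image of a constant operator under an explicit substitution of finite order. Three questions are not settled here. The first is whether the order $2m-2$ in Theorem D is ever necessary when $m>2$. The second is whether a finite substitution still exists when the skew-symmetric second-order cocycles of \cite{BN,SS} are added to (\ref{H}).

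The third is the monodromy for cocycles that are not exact. Theorems A, C and D cover these, but the discriminant need no longer be a union of hyperplanes. For instance, if the only non-zero products are $e^1\circ e^1=e^1$ and $e^2\circ e^1=e^2$, and $\eta^{ij}=\delta^{ij}$, it is the parabola $1+2u^1=(u^2)^2$.

\end{document}
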